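\documentclass[a4paper,11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\df}{\mathsf{d}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wO}{\widetilde{\Omega}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}
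\DeclareMathOperator{\Lip}{Lip}

\title{Sharp Rates of Convergence for Laplacian Semi-Supervised Learning\\ with Low Labeling Rates, down to the Connectivity Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the uniform error of Laplacian learning on a random geometric graph with $n$ vertices, length scale $\eps$ and labeling rate $\beta\ge\eps^2$. Calder, Slep\v{c}ev and Thorpe proved the rate $\eps\beta^{-1/2}$, up to a logarithm, for graphs with sufficiently long edges, and asked whether it persists down to the connectivity scale. We show that whenever $n\eps^d\ge K\log n$ the error is $O(\eps\beta^{-1/2}+(n\eps^d)^{-1})$, with no logarithmic factor. We prove a matching lower bound under explicit nondegeneracy conditions, so the answer to their question is negative in general. For uniformly distributed data the second term can be removed: the rate $\eps\beta^{-1/2}$ holds in the whole range when $d\ge3$, and for $n\eps^2\ge\log^2n$ when $d=2$. The same results hold for labels placed in a boundary layer of width $\delta$, with $\eps^2/(\beta\delta)$ in place of $\eps\beta^{-1/2}$.
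\end{abstract}

\section{Introduction}

Semi-supervised learning uses the geometry of a large unlabeled sample to make up for a shortage of labels. In the graph-based approach, data points $x_1,\dots,x_n\in\R^d$ are joined when their distance is at most of order $\eps$, and the labels are spread along the edges. Laplacian learning \cite{ZGL} does this by harmonic extension. When labels are too scarce the extension is nearly constant, apart from spikes at the labeled points \cite{NSZ,ElA,ST}.

Calder, Slep\v{c}ev and Thorpe \cite{CST} studied where this transition takes place. Suppose that each data point in a fixed subdomain is labeled with probability $\beta$. They showed that the labels are lost in the limit if $\beta\ll\eps^2$. For $\beta\ge\eps^2$, their Theorem 2.1 bounds the uniform distance between the learned function and its continuum limit, with high probability, by
\begin{equation}\label{eq:old}
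C\Big(\frac{\eps}{\sqrt\beta}\log\frac{\sqrt\beta}{\eps}+\vartheta\Big),\qquad\text{where }\ \vartheta\gtrsim\eps+\sqrt{\frac{\log n}{n\eps^{d+2}}}.
\end{equation}
This gives no information when $n\eps^{d+2}\le\log n$, although the graph is connected as soon as $n\eps^d\ge K\log n$. Between these scales they obtained $L^2$ convergence without a rate, provided $\beta\gg\eps^2$ and $n\beta\eps^d\gg\log n$. In \cite[Remark 2.8]{CST} they ask whether their theorems, including the rates, extend to the intermediate range.

Several later works give rates for related graph equations. Armstrong and Venkatraman \cite{AV} proved optimal $L^2$ homogenization estimates for the Dirichlet problem on a homogeneous Poisson cloud of fixed supercritical intensity, with data prescribed on an entire boundary layer. Garc\'ia Trillos, Li and Venkatraman \cite{GLV} obtained rates for graph Poisson equations and eigenpairs on closed manifolds. Bungert, Calder, Mihailescu, Houssou and Yuan \cite{BCM} proved $L^1$ rates for Poisson learning at length scales well above connectivity. These works do not treat sparse random Dirichlet constraints, and we know of no published improvement of \eqref{eq:old}.

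In this paper we show that, for nondegenerate data and all $n\eps^d\ge K\log n$, the uniform error is bounded above and below by constant multiples of
\[
\frac{\eps}{\sqrt\beta}+\frac1{n\eps^d}.
\]
The first term is the distance that a random walk covers before it meets a label. The second is a bias. To first order in $1/(n\eps^d)$, the graph has conductivity $\frac12\sigma_\eta\rho^2-c_\eta\rho/(n\eps^d)$, where $\rho$ is the data density and $\sigma_\eta,c_\eta>0$ depend only on the kernel. When $\rho$ is constant the bias cancels to all orders, and we prove the rate $\eps/\sqrt\beta$, apart from a logarithmic loss for the sparsest planar graphs.

The proofs separate the randomness of the labels from that of the graph. A capacity estimate and Moser's method \cite{Moser} show that a walk started near the labeled region meets a label within distance $C\eps/\sqrt\beta$ with probability bounded below. The maximum principle then reduces the problem to a fully labeled one; this step is modeled on the proof of \cite[Theorem 2.4]{CST}. We bound the fluctuations of the fully labeled solution by its sensitivity to single points, in the spirit of Gloria and Otto \cite{GO}, and we find an equation for its mean from the Mecke formula. For constant densities we use Tartar's oscillating test functions after taking expectations; the quantity estimated there is an averaged form of the homogenization commutator of \cite{DGO}.

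The results are stated in Section \ref{sec:main}. The upper bounds are proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}. Section \ref{sec:conc} lists what remains open, and Appendix \ref{sec:app} records the facts that we use about Poisson processes.

\section{Setting and Main Results}\label{sec:main}

Our hypotheses are those of \cite{CST}.
\begin{enumerate}
\item[\bf (A1)] The set $\Omega\subset\R^d$, $d\ge2$, is a bounded connected open set with $C^3$ boundary. The points of $\Omega_n=\{x_1,\dots,x_n\}$, $n\ge2$, are independent with law $\mu=\rho\,dx$, where $\rho\in C^2(\overline\Omega)$ is strictly positive.
\item[\bf (A2)] The labels are the values of a function $g\in C^3(\overline\Omega)$.
\item[\bf (A3)] The kernel $\eta:[0,\infty)\to[0,\infty)$ is non-increasing, continuous at $0$, at least $1$ on $[0,1]$, and zero on $[2,\infty)$. We write $\eta(z)=\eta(|z|)$, $\eta_\eps(z)=\eps^{-d}\eta(z/\eps)$ and $\sigma_\eta=\int\eta(z)z_1^2\,dz$.
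\end{enumerate}
The labeled set $\Gamma_n\subset\Omega_n$ is drawn from one of two models, with $\beta\in(0,1]$. To each we attach a closed set $S$ and a length $\ell\ge\eps$.
\begin{description}
\item[Model 1.] Given a nonempty open set $\wO\subset\subset\Omega$ with $C^3$ boundary, the data points in $\wO$ are labeled independently with probability $\beta$. Here $S$ is the closure of $\wO$ and $\ell=\eps/\sqrt\beta$.
\item[Model 2.] Given $\delta\in(0,\eps]$, the data points at distance less than $\delta$ from $\partial\Omega$ are labeled independently with probability $\beta$. Here $S=\partial\Omega$ and $\ell=\eps^2/(\beta\delta)$.
\end{description}
Laplacian learning computes the solution $u_n$ of
\begin{equation}\label{eq:graph}
\sum_{y\in\Omega_n}\eta_\eps(x-y)\big(u_n(x)-u_n(y)\big)=0\ \text{ for }x\in\Omega_n\setminus\Gamma_n,\qquad u_n=g\ \text{ on }\Gamma_n.
\end{equation}
Put $\Omega'=\Omega\setminus S$ and $\Sigma=S\cap\partial\Omega'$. In both models the continuum problem is
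\begin{equation}\label{eq:pde}
\Div(\rho^2\nabla u)=0\ \text{ in }\Omega',\qquad u=g\ \text{ on }S,\qquad\partial_\nn u=0\ \text{ on }\partial\Omega\setminus S.
\end{equation}
By Schauder theory \cite{GT}, $u$ is Lipschitz on $\overline\Omega$ and its restriction to $\Omega'$ lies in $C^2(\overline{\Omega'})$. Normal derivatives of $u$ on $\Sigma$ are taken from $\Omega'$.

Fix $k\ge1$. The constants $K,C,c>0$ below depend only on $k,\Omega,\wO,\rho,g,\eta$. Our results hold for all parameters satisfying
\begin{equation}\label{eq:range}
m:=n\eps^d\ge K\log n,\qquad\eps\le1/K,\qquad\ell\le1.
\end{equation}

\subsection{Upper bounds}

\begin{theorem}[{\bf Models 1 and 2, Upper bound}]\label{thm:upper}
Assume {\bf (A1-3)} and \eqref{eq:range}. With probability at least $1-Cn^{-k}$, problem \eqref{eq:graph} has a unique solution, and
\[
\max_{\Omega_n}|u_n-u|\le C\Big(\ell+\frac1{n\eps^d}\Big).
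\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:upper} implies \eqref{eq:old}, and also the bound $C\ell\vartheta/\eps$ for Model 2 in \cite[Theorem 2.4]{CST}. The proof bounds the failure probability by $Cn^{-k}\exp(-cm/\log(1/\eps))$, which is also smaller than in those theorems. Nothing is required of $n\beta\eps^d$, so most points may have no labeled neighbor.
\end{remark}

\begin{theorem}[{\bf Models 1 and 2, Constant density}]\label{thm:uniform}
Assume {\bf (A1-3)} and \eqref{eq:range}, and let $\rho$ be constant. With probability at least $1-Cn^{-k}$,
\[
\max_{\Omega_n}|u_n-u|\le\begin{cases}C\ell,&d\ge3,\\ C\ell+C\eps\big(\frac{\log^2n}{n\eps^2}\big)^C,&d=2.\end{cases}
\]
\end{theorem}

\subsection{Lower bounds}

\begin{theorem}[{\bf Models 1 and 2, Lower bound}]\label{thm:lower}
Assume {\bf (A1-3)} and \eqref{eq:range}. Suppose that $u$ is not constant and that $\partial_\nn u\not\equiv\partial_\nn g$ on $\Sigma$. With probability at least $1-Cn^{-k}$ the following hold.
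\begin{enumerate}[(i)]
\item $\max_{\Omega_n}|u_n-u|\ge c\,\ell$.
\item If also $\nabla\rho\cdot\nabla u\not\equiv0$ in $\Omega'$, then $\max_{\Omega_n}|u_n-u|\ge c\big(\ell+\frac1{n\eps^d}\big)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For an example in Model 1, take $\Omega=B(0,1)$, $\wO=B(0,\frac12)$, $g(x)=x\cdot e_1$, and any radial $\rho$ that is not constant on $\Omega'$. Then $u=f(|x|)\,x\cdot e_1/|x|$ in $\Omega'$ with $f'<0$ on $[\frac12,1)$, so all the hypotheses of (ii) hold.
\end{remark}

\begin{remark}
Under the hypotheses of (ii), the rate $\ell$ fails whenever $n\eps^d\ell\to0$. In Model 1 the two terms balance at $\eps=(\sqrt\beta/n)^{1/(d+1)}$. When this value satisfies \eqref{eq:range}, the smallest error over all admissible $\eps$ is therefore of order $(n\beta^{d/2})^{-1/(d+1)}$. For constant $\rho$ and $d\ge3$, the shortest admissible edges give the best order.
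\end{remark}

\section{The Upper Bounds}\label{sec:upper}

From now on $C$ and $c$ may change from line to line. They do not depend on $K$, which is taken large. Functions are bounded, Borel and defined at every point, and graph equations hold pointwise. We write $B(x,r)$, or $B_r$ when the center $x\in\overline\Omega$ is understood, for a ball intersected with $\Omega$. Local statements concern radii below a small constant. Such sets $B_r$ are star-shaped with respect to a ball of radius $cr$, so the Poincar\'e and Sobolev inequalities and the Riesz potential estimate hold on them with scale-invariant constants.

Let $\lambda_r=1$ if $d\ge3$ and $\lambda_r=\sqrt{\log(2+1/r)}$ if $d=2$. Set
\[
\lambda=\lambda_\eps,\qquad\Theta=1+\frac{\lambda^2\log n}m,\qquad q=(k+1)\log n+\frac m{\lambda^2}.
\]
Then $\eps^{-d}\le n$, $\lambda^2\le C\log n$ and $\lambda^2q/m\le C\Theta$. We have $\Theta\le C$ unless $d=2$ and $m\le\log^2n$, and in that case $\eps\le n^{-1/2}\log n$. Hence, for each fixed $p$,
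\begin{equation}\label{eq:Theta}
\Theta^p\eps\le C_p(\eps+m^{-2}).
\end{equation}

\subsection{Estimates on random graphs}

For a pair $(x,y)$ write $\df h=h(x)-h(y)$ and $\av h=\frac12(h(x)+h(y))$. For a finite measure $\nu$ on $\Omega$ define
\begin{gather*}
L_\nu h(x)=\frac1{\eps^2}\int\eta_\eps(x-y)\,\df h\,d\nu(y),\qquad|\nabla_\nu h|^2(x)=\frac1{\eps^2}\int\eta_\eps(x-y)(\df h)^2\,d\nu(y),\\
\cE_\nu(h,h')=\int h'L_\nu h\,d\nu=\frac1{2\eps^2}\iint\eta_\eps(x-y)\,\df h\,\df h'\,d\nu\,d\nu,\qquad\cE_\nu(h)=\cE_\nu(h,h).
\end{gather*}
We also use the local oscillation $Dh(x)=\eps^{-1}\osc_{B(x,6\eps)}h$.

Choose a maximal $\eps/10$-separated set $\{z_Q\}\subset\Omega$ and let the \emph{cells} $Q$ form its Voronoi partition. Thus $B(z_Q,\eps/20)\subset Q\subset B(z_Q,\eps/10)$. Fix a large constant $A$, and call $\nu$ \emph{regular} if $A^{-1}\eps^d\le\nu(Q)\le A\eps^d$ for every cell. The measure $\mu$ is regular. Let $\cG$ be the event that every ball $B(x,\eps/20)$ contains at least $m/A$ sample points and every ball $B(x,\eps/10)$ at most $Am$. Chernoff's inequality on a net gives $\P(\cG^c)\le Cne^{-cm}$, for the i.i.d.\ sample and for a Poisson sample of intensity $n\mu$. On $\cG$ the empirical measure $\mu_n$ is regular.

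Let $\nu$ be regular. Put $p_\nu(x,y)=\eta_\eps(x-y)/\int\eta_\eps(x-\cdot)\,d\nu$ and $P_\nu h(x)=\int p_\nu(x,\cdot)h\,d\nu$. Then $p_\nu\le C\eps^{-d}$, and $h-P_\nu h$ equals $\eps^2L_\nu h$ times a factor between $c$ and $C$.

Let $F$ be the union of the cells that meet $\{\dist(\cdot,S)<3\eps\}$, and let $U=\Omega\setminus F$. Then $\Gamma_n\subset F\subset\{\dist(\cdot,S)<4\eps\}$. The Markov chain $P_\nu$ reaches $F$ within $C/\eps$ steps with a probability that is bounded below uniformly in the starting point. So the Dirichlet problem for $L_\nu$ in $U$ is uniquely solvable and obeys the maximum principle. The \emph{fully labeled solution} $v=v_\nu$ is defined by
\[
L_\nu v=0\ \text{ in }U,\qquad v=u\ \text{ on }F,
\]
and we set $E=\sup_\Omega|v-u|\le C$ and $\Lambda=1+\sup_\Omega Dv$.

On $\cG$ we extend $u_n$ to $\Omega$ by $u_n=P_{\mu_n}u_n$ off the sample. Then $L_{\mu_n}u_n=0$ on $\Omega\setminus\Gamma_n$, and $E_n:=\sup_\Omega|u_n-u|$ exceeds $\max_{\Omega_n}|u_n-u|$ by at most $C\eps$.

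Take a smooth partition of unity $\zeta_Q$ with $\zeta_Q\ge c$ on $Q$, $\zeta_Q=0$ off $B(z_Q,\eps/5)$ and $|\nabla\zeta_Q|\le C/\eps$. Put $Ih=\sum_Qh_Q\zeta_Q$, where $h_Q$ is the $\nu$-average of $h$ over $Q$. If $h=0$ on $F$, then $Ih=0$ within distance $2\eps$ of $S$.

\begin{lemma}\label{lem:interp}
Let $\nu$ be regular and $r\ge\eps$.
\begin{enumerate}[(a)]
\item If $x,y$ lie in the same cell, then $|h(x)-Ih(y)|+\eps|\nabla Ih(y)|\le C\eps|\nabla_\nu h|(x)$.
\item If $a$ is the mean of $Ih$ over $B_{r+\eps/2}$, then $\int_{B_r}|h-a|^2d\nu\le Cr^2\int_{B_{r+\eps}}|\nabla_\nu h|^2d\nu$.
\item If on each cell either $|L_\nu h|\le s_Q$ or $\osc_Qh\le\eps^2s_Q$, then
\[
Dh(x)^2\le C\eps^{-d}\int_{B(x,9\eps)}|\nabla_\nu h|^2d\nu+C\eps^2\max_{Q\cap B(x,6\eps)\ne\emptyset}s_Q^2.
\]
\item If $h=0$ on $F$, then $r^{-d}\int_{B_r}h^2d\nu\le C\lambda_r^2r^{2-d}\cE_\nu(h)$.
\end{enumerate}
\end{lemma}

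\begin{proof}
If $\zeta_{Q'}(y)\neq0$, then all of $Q'$ is within $\eps$ of $x$, so $|h(x)-h_{Q'}|\le C\eps|\nabla_\nu h|(x)$. Summing against $\zeta_{Q'}$ and $\nabla\zeta_{Q'}$ gives (a). By (a), the Poincar\'e inequality for $Ih$ gives (b), and the Sobolev inequality for $Ih$, which vanishes on $S$, gives (d). For $d=2$ we use $\|\cdot\|_{L^p}\le C\sqrt p\|\cdot\|_{H^1}$ with $p=2+\log(1/r)$. In (c), each value $h(y)$, $y\in Q$, is within $C\eps^2s_Q$ of $P_\nu h(y)$ or of $h_Q$. Apply Cauchy--Schwarz and (b) with $r=8\eps$.
\end{proof}

\begin{lemma}\label{lem:cons}
We have $|L_\mu u|\le C$ on $\{\dist(\cdot,S)\ge2\eps\}$. If $\varphi$ is Lipschitz and vanishes within $2\eps$ of $S$, and if $h=0$ on $F$, then
\[
|\cE_\mu(u,\varphi)|\le C\eps\|\nabla\varphi\|_{L^1},\qquad|\cE_\mu(u,h)|\le C\eps\int|\nabla_\mu h|\,d\mu.
\]
\end{lemma}

\begin{proof}
At such a point, $L_\mu u(x)=\eps^{-2}\rho(x)\nabla u(x)\cdot\int_\Omega\eta_\eps(x-y)(x-y)\,dy+O(1)$. The integral vanishes unless $x$ is within $2\eps$ of the Neumann boundary. There, replacing $\Omega$ by a tangent half-space shows that it equals $O(\eps)\nn+O(\eps^2)$, while $\nabla u(x)\cdot\nn=O(\eps)$. This proves the first claim.

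Suppose that $\varphi$ also vanishes within $2\eps$ of $\partial\Omega$. Writing $\df\varphi$ as the integral of $\nabla\varphi$ along a segment and expanding $u$ and $\rho$ at the point of integration, we get
\[
\cE_\mu(u,\varphi)=\frac{\sigma_\eta}2\int\rho^2\nabla u\cdot\nabla\varphi\,dx+O(\eps)\|\nabla\varphi\|_{L^1}=O(\eps)\|\nabla\varphi\|_{L^1}.
\]
A general $\varphi$ is split by a cutoff at distance between $2\eps$ and $3\eps$ from $\partial\Omega$. Both the part near the boundary and the gradient of the cutoff are controlled by the first claim and the trace inequality $\int_{\dist(\cdot,\partial\Omega)<3\eps}|\varphi|\le C\eps\|\nabla\varphi\|_{L^1}$. Finally, write $\cE_\mu(u,h)=\cE_\mu(u,Ih)+\int(h-Ih)L_\mu u\,d\mu$ and use Lemma \ref{lem:interp}(a).
\end{proof}

\subsection{Regularity estimates}

In this subsection $\nu$ is any regular measure and $R_0$ is a large constant.

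\begin{lemma}\label{lem:moser}
\begin{enumerate}[(a)]
\item If $h\ge0$, $L_\nu h\le0$ on $B_{2r}$ and $r\ge R_0\eps$, then $\sup_{B_r}h^2\le Cr^{-d}\int_{B_{2r}}h^2d\nu$.
\item If $L_\nu h=0$ off a set $Z$ on which $|h-u|\le C\eps$, and $r\ge10\eps$, then
\[
\int_{B_r}|\nabla_\nu h|^2d\nu\le Cr^{d-2}\big(r+\osc_{B_{2r}}h\big)^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts use the identity
\begin{equation}\label{eq:cacc}
\df h\,\df(\zeta^2h)=(\df(\zeta h))^2-h(x)h(y)(\df\zeta)^2.
\end{equation}

(a) Let $\gamma=d/(d-1)$ and $r\le s<t\le2r$ with $t-s\ge20\eps$. Testing with $\zeta^2h$ for a cutoff $\zeta$ gives $\int_{B_{s+4\eps}}|\nabla_\nu h|^2d\nu\le C(t-s)^{-2}\int_{B_t}h^2d\nu$. Since $h\le P_\nu h$, and $h_Q\le CIh$ on $Q$, we have $\int_{B_s}h^{2\gamma}d\nu\le C\int_{B_{s+3\eps}}(Ih)^{2\gamma}dx$. The Sobolev inequality and Lemma \ref{lem:interp}(a) now give
\[
\Big(r^{-d}\int_{B_s}h^{2\gamma}d\nu\Big)^{1/\gamma}\le\frac{Cr^2}{(t-s)^2}\,r^{-d}\int_{B_t}h^2d\nu.
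\]
By Jensen's inequality the powers $h^{\gamma^j}$ are also subsolutions. Apply the last bound to them with gaps $t-s=r/(4(j+1)^2)$, and stop at the first $j$ for which $p=2\gamma^j\ge\log(r/\eps)$. All the gaps used exceed $20\eps$ if $R_0$ is large. We obtain $(r^{-d}\int_{B_{3r/2}}h^pd\nu)^{2/p}\le Cr^{-d}\int_{B_{2r}}h^2d\nu$. On $B_r$ we have $h^p\le P_\nu h^p\le C\eps^{-d}\int_{B_{3r/2}}h^pd\nu$, and $(r/\eps)^{d/p}\le C$. This proves (a).

(b) Let $\hat u=h$ on $Z$ and $\hat u=u$ elsewhere, so that $|\df\hat u|\le C\eps$ on edges. Let $w=h-\hat u-a$, where $a=0$ if $Z$ meets $B_{2r}$, and otherwise $a$ is a value of $h-\hat u$ in $B_{2r}$. Then $|w|\le M:=Cr+\osc_{B_{2r}}h$ on $B_{2r}$. Take a cutoff $\zeta$ equal to $1$ on $B_{r+2\eps}$ and supported in $B_{2r-2\eps}$. Since $\cE_\nu(h,\zeta^2w)=0$, \eqref{eq:cacc} gives
\[
\cE_\nu(\zeta w)\le Cr^{d-2}M^2+Cr^{d/2}\big(\cE_\nu(\zeta w)^{1/2}+r^{d/2-1}M\big),
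\]
and the claim follows.
\end{proof}

Call a set $Z$ \emph{thick at $(x,r)$} if $\int_{B_{2r}}h^2d\nu\le Cr^2\int_{B_{3r}}|\nabla_\nu h|^2d\nu$ for every $h$ that vanishes on $Z$. By Lemma \ref{lem:interp}(b), a set carrying half of the mass of $B_{2r}$ is thick. So is $F$ when $\dist(x,S)\le r$. Indeed, $Ih$ then vanishes on a part of $B_{2r}$ of volume at least $cr^d$ in Model 1, and on a part of its boundary of area at least $cr^{d-1}$ in Model 2.

\begin{lemma}\label{lem:growth}
Let $r\ge R_0\eps$ and let $Z$ be thick at $(x,r)$. If $L_\nu h=0$ on $B_{4r}\setminus Z$ and $h\le b$ on $Z\cap B_{5r}$, then $\sup_{B_r}(h-b)_+\le(1-c)\sup_{B_{5r}}(h-b)_+$.
\end{lemma}

\begin{proof}
The function $(h-b)_+$ is a subsolution on $B_{4r}$. Normalize its supremum over $B_{5r}$ to be $1$. For $\tau>0$ put $s=1+\tau-(h-b)_+$, and let $w=\log((1+\tau)/s)$ on $B_{5r}$ and $w=0$ elsewhere. Then $w\ge0$ vanishes on $Z$ and is a subsolution on $B_{4r}$. For $\zeta\ge0$ we have
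\[
\df s\,\df(\zeta^2/s)\le2(\df\zeta)^2-\tfrac12\min(\zeta(x),\zeta(y))^2(\df\log s)^2.
\]
To see this, assume $t=s(x)/s(y)>1$, and use $\zeta(x)^2\le\frac{t+1}2\zeta(y)^2+\frac{t+1}{t-1}(\df\zeta)^2$ and $(t-1)^2/t\ge\log^2t$. Testing $L_\nu s\ge0$ with $\zeta^2/s$ therefore gives $\int_{B_{3r}}|\nabla_\nu w|^2d\nu\le Cr^{d-2}$. Thickness and Lemma \ref{lem:moser}(a) give $w\le C$ on $B_r$. Now let $\tau\to0$.
\end{proof}

\begin{corollary}\label{cor:holder}
There is $\alpha\in(0,1)$ such that, for all $M\ge1$ and $\eps\le r\le C$,
\begin{gather}
M\eps\Lambda\le\tfrac12E+CM^{1/\alpha}\eps,\label{eq:absorb}\\
r^{-d}\int_{B_r}(Dv)^2dx\le Cr^{2\alpha-2}.\label{eq:morrey}
\end{gather}
\end{corollary}

\begin{proof}
For $r\ge R_0\eps$ we claim that $\osc_{B_r}v\le(1-c)\osc_{B_{25r}}v+Cr$. If $B_{4r}$ misses $F$, let $b$ be the midpoint of the range of $v$ on $B_{5r}$. One of the sets $\{v\le b\}$, $\{v\ge b\}$ is thick, and Lemma \ref{lem:growth} applies to $v$ or $-v$. Otherwise $F$ is thick at $(x,5r)$, and we apply the lemma to both $v$ and $-v$, using $\osc_{F\cap B_{25r}}v\le Cr$. Iterating the claim gives
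\[
\osc_{B_s}v\le C(s/r)^\alpha\big(r+\osc_{B_r}v\big),\qquad\eps\le s\le r\le C.
\]
With $s=6\eps$ and $r=6\eps+E$ we get $\eps\Lambda\le C\eps^\alpha(\eps+E)^{1-\alpha}$, and Young's inequality gives \eqref{eq:absorb}. With $r$ of order one we get $\osc_{B_s}v\le Cs^\alpha$. Then Lemmas \ref{lem:moser}(b) and \ref{lem:interp}(c), with $s_Q=C/\eps$ on $F$, give \eqref{eq:morrey}.
\end{proof}

Because of \eqref{eq:absorb}, any error term of the form $C\eps\Lambda$ will cost only $C\eps$ in the end.

\subsection{Boundary estimates}

The labeling rate enters the upper bounds only through the next result.

\begin{proposition}\label{prop:labels}
With probability at least $1-Cne^{-cm}$, the event $\cG$ occurs, $\Gamma_n\ne\emptyset$, and
\[
E_n\le C\ell+C\sup_\Omega|v_{\mu_n}-u|.
\]
\end{proposition}

\begin{proof}
Each point is labeled with probability at least $c\eps^2\ge c\eps^d$, so $\P(\Gamma_n=\emptyset)\le e^{-cm}$. If $\ell$ exceeds a small constant, the maximum principle gives the estimate. Otherwise let $r=R_0\ell$ and $\nu=\mu_n$. The proof has three steps.

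1. Fix $x\in S$. In both models a given sample point is labeled and lies in $B_r=B(x,r)$ with probability at least $c\eps^2r^{d-2}$. So, outside an event of probability $e^{-cm}$, the number $N$ of labeled points in $B_r$ satisfies $N\ge cn\eps^2r^{d-2}\ge cm$. Given $N$, these points $X_1,\dots,X_N$ are i.i.d., and $\P(X_i\in B(y,s))\le C(s/r)^{d-1}$ for all $y$ and all $s\ge\eps$.

Let $J(z)=(|z|+\eps)^{1-d}\one_{|z|\le6r}$. For $|z|\le2r$, the convolution $J*J(z)$ is at most $C(|z|+\eps)^{2-d}$ if $d\ge3$, and at most $C\log(20r/(|z|+\eps))$ if $d=2$. Hence
\[
\sup_{y\in B_r}\E\,J*J(X_i-y)\le C_1r^{2-d},\qquad J*J(0)\le C\lambda^2\eps^{2-d}\le Cm\eps^{2-d}\le CNr^{2-d}.
\]
Accept $X_i$ if $\sum_{j<i}J*J(X_i-X_j)\le2C_1Nr^{2-d}$. By Markov's inequality this has conditional probability at least $\frac12$ given $X_1,\dots,X_{i-1}$. So, with probability at least $1-e^{-cN}$, the set $Y$ of accepted points has at least $N/4$ elements. By construction,
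\begin{equation}\label{eq:capacity}
\Big\|\frac1{|Y|}\sum_{X\in Y}J(\cdot-X)\Big\|_{L^2}^2\le Cr^{2-d}.
\end{equation}

2. We show that $\Gamma_n$ is then thick at $(x,r)$. Let $h$ vanish on $\Gamma_n$, and let $a$ be the mean of $Ih$ over $B_{2r+\eps/2}$. Let $H=\inf_Q|\nabla_\nu h|$ on each cell $Q$ that meets this ball, and $H=0$ elsewhere. Lemma \ref{lem:interp}(a) gives $|\nabla Ih|\le CH$ on the ball, and $|Ih(X)|\le C\eps|\nabla_\nu h|(X)$ for $X\in Y$. Since $H$ is constant on cells, the Riesz potential estimate gives
\[
|a|\le C\eps|\nabla_\nu h|(X)+C\int J(y-X)H(y)\,dy,\qquad X\in Y.
\]
Average over $Y$, and use Cauchy--Schwarz, \eqref{eq:capacity} and $n\eps^2/N\le Cr^{2-d}$. This yields $a^2\le Cr^{2-d}\int_{B_{3r}}|\nabla_\nu h|^2d\nu$. Thickness now follows from Lemma \ref{lem:interp}(b).

3. By a union bound, $\Gamma_n$ is thick at $(x,r)$ for every $x$ in an $r/2$-net of $S$. The corresponding balls $B_r$ cover $F$. On $\Gamma_n\cap B_{5r}$ we have $|u_n-u(x)|\le Cr$. Lemma \ref{lem:growth}, applied to $\pm u_n$, gives
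\[
\sup_F|u_n-u|\le C\ell+(1-c)E_n.
\]
Since $L_\nu(u_n-v_\nu)=0$ in $U$, the maximum principle gives
\begin{equation}\label{eq:maxp}
\sup_\Omega|u_n-v_\nu|\le\sup_F|u_n-u|.
\end{equation}
Thus $E_n\le C\ell+(1-c)E_n+\sup|v_\nu-u|$, which proves the proposition.
\end{proof}

\subsection{Fluctuations of the fully labeled solution}\label{sec:fluct}

To study $v$ we replace the sample by a Poisson process $\Pi$ of intensity $n\mu$. Conditioning on $\Pi(\Omega)=n$ recovers $\Omega_n$ and multiplies probabilities by at most $C\sqrt n$.

We modify $\Pi/n$ so that it is always regular. In each cell, keep only the first $\lfloor Am\rfloor$ points in lexicographic order. If the remaining mass is less than $\eps^d/A$, put the deficit at $z_Q$. From here to the end of Section \ref{sec:upper}, $\nu$ denotes the resulting measure, $v=v_\nu$ and $\bar v=\E v$. On $\cG$ we have $\nu=\Pi/n$. Adding or removing a point changes $\nu$ in one cell only, by at most $2/n$ in total variation. At most $Am$ removals in each cell have any effect. We write $\|\cdot\|_p$ for norms in $L^p(\P)$.

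\begin{lemma}\label{lem:sens}
Let $\nu'$ be regular, and let $\nu'-\nu$ be carried by $B(z,3\eps)$ and have total variation at most $4/n$. Then $\xi=v_{\nu'}-v$ satisfies
\[
\sup D\xi+\big(\eps^{-d}\cE_{\nu'}(\xi)\big)^{1/2}+\frac{\sup|\xi|}{\lambda\eps}\le\frac CmDv(z).
\]
\end{lemma}

\begin{proof}
The edges affected by the change lie in $B(z,5\eps)$. Hence, for any $h$ and $h'$,
\begin{equation}\label{eq:change}
|(\cE_{\nu'}-\cE_\nu)(h,h')|\le\frac CnDh(z)Dh'(z),\qquad|(L_{\nu'}-L_\nu)h|\le\frac{CDh(z)}{\eps m}\one_{B(z,5\eps)}.
\end{equation}
We have $\xi=0$ on $F$, $L_{\nu'}\xi=-(L_{\nu'}-L_\nu)v$ in $U$, and $\cE_{\nu'}(\xi)=-(\cE_{\nu'}-\cE_\nu)(v,\xi)$. Therefore $\eps^{-d}\cE_{\nu'}(\xi)\le Cm^{-1}Dv(z)\sup D\xi$. Lemma \ref{lem:interp}(c) gives $\sup(D\xi)^2\le C\eps^{-d}\cE_{\nu'}(\xi)+C(Dv(z)/m)^2$. These two bounds control the first two terms, and Lemma \ref{lem:interp}(d) with $r=\eps$ controls the third.
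\end{proof}

For $x\in U$ let $G_{\nu,x}$ vanish on $F$ and solve $L_\nu G_{\nu,x}=p_\nu(x,\cdot)$ in $U$. Then $\cE_\nu(G_{\nu,x},h)=P_\nu h(x)$ whenever $h=0$ on $F$. Lemma \ref{lem:interp}(c,d) gives
\begin{equation}\label{eq:green}
\cE_\nu(G_{\nu,x})+\eps^d\sum_Q\sup_Q(DG_{\nu,x})^2+\sup|G_{\nu,x}|\le C\lambda^2\eps^{2-d}.
\end{equation}
The same holds with $\mu$ in place of $\nu$.

\begin{lemma}\label{lem:fluct}
For $x\in\Omega$ and $p\ge2$ we have $\|v(x)-\bar v(x)\|_p\le C\lambda\eps\sqrt{p/m}\,\|\Lambda\|_p$. Consequently
\begin{equation}\label{eq:close}
\|E\|_q\le\sup|\bar v-u|+C\sqrt\Theta\,\eps\|\Lambda\|_q.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $x\in U$. Let $\nu'$ arise by adding or removing a point $z$, and put $v'=v_{\nu'}$, $\xi=v'-v$. Lemma \ref{lem:sens} gives $Dv'\le C\Lambda$. Moreover
\[
P_\nu\xi(x)=\cE_\nu(v',G_{\nu,x})=-(\cE_{\nu'}-\cE_\nu)(v',G_{\nu,x}),\qquad L_\nu\xi(x)=-(L_{\nu'}-L_\nu)v'(x).
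\]
By \eqref{eq:change}, $|\xi(x)|\le C\Lambda n^{-1}\big(DG_{\nu,x}(z)+\eps^{1-d}\one_{|z-x|<5\eps}\big)$. In each cell the additions have total intensity at most $Cm$, and at most $Am$ removals count. By \eqref{eq:green}, the quantity $V$ in \eqref{eq:APS} is thus at most $C\Lambda^2\lambda^2\eps^{2-d}/n=C\Lambda^2\lambda^2\eps^2/m$. This gives the first claim. For \eqref{eq:close}, note that $E\le\max_Q|v-u|(z_Q)+C\eps\Lambda$, that there are at most $Cn$ cells, and that $q\ge\log n$.
\end{proof}

\subsection{The mean, and the proof of Theorem \ref{thm:upper}}

Let $\omega$ be the measure $\frac1{2\eps^2}\eta_\eps(x-y)\,d\mu(x)\,d\mu(y)$ on pairs. A superscript $xy$ will indicate that the points $x$ and $y$ have been added to $\Pi$. For $|x-y|<2\eps$ define
\[
\ee(x,y)=\E\,\df(v^{xy}-v).
\]
By Lemma \ref{lem:sens},
\begin{equation}\label{eq:ebound}
|\ee(x,y)|\le\frac{C\eps}m\,\E Dv(x).
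\end{equation}
Let $h$ be deterministic and vanish on $F$. On $\cG$ we have $\cE_{\Pi/n}(v,h)=0$. Off $\cG$ this quantity is at most $Cn^2(1+\Pi(\Omega)/n)^2\sup|h|$. For large $K$ the Mecke formula \eqref{eq:mecke} therefore gives
\begin{equation}\label{eq:mean}
\cE_\mu(\bar v,h)+\int\ee\,\df h\,d\omega=O(n^{-5})\sup|h|.
\end{equation}

\begin{lemma}\label{lem:tail}
For $x\in U$ and $\eps\le r\le C$ we have $\int_{\Omega\setminus B(x,r)}|\nabla_\mu G_{\mu,x}|^2d\mu\le C\lambda_r^2r^{2-d}$.
\end{lemma}

\begin{proof}
Write $G=G_{\mu,x}$. By \eqref{eq:green} it suffices to bound the integral $T$ over $\Omega\setminus B_{3r}$ for $r\ge R_0\eps$. Put $f(y,y')=(G(y)-G(y'))(\one_{y\notin B_{3r}}+\one_{y'\notin B_{3r}})$. Let $w$ vanish on $F$ and solve $L_\mu w(y)=\eps^{-2}\int\eta_\eps(y-y')f(y,y')\,d\mu(y')$ in $U$. Then $\cE_\mu(w,h)=\int f\,\df h\,d\omega$ whenever $h=0$ on $F$. Hence $\cE_\mu(w)\le\int f^2d\omega\le2T$ and $T=\cE_\mu(w,G)=P_\mu w(x)$. The source vanishes on $B_{2r}$, so $|w|$ is a subsolution there. Lemmas \ref{lem:moser}(a) and \ref{lem:interp}(d) give $T\le C\lambda_rr^{1-d/2}T^{1/2}$.
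\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $h=G_{\mu,x}$ in \eqref{eq:mean}. By \eqref{eq:ebound} and Lemma \ref{lem:cons},
\[
|P_\mu(\bar v-u)(x)|\le C\int\Big(\eps+\frac{\E Dv}m\Big)|\nabla_\mu G_{\mu,x}|\,d\mu+Cn^{-3}.
\]
Split $\Omega$ into $B(x,\eps)$ and dyadic annuli of radii $r=2^j\eps\le C$. By Cauchy--Schwarz, \eqref{eq:morrey}, \eqref{eq:green} and Lemma \ref{lem:tail}, the integral is at most
\[
C\sum_r\lambda_r\Big(\eps r+\frac{r^\alpha}m\Big)\le C\Big(\eps+\frac1m\Big).
\]
Thus $\sup|\bar v-u|\le C/m+C\eps\,\E\Lambda$. Insert this in \eqref{eq:close}, and use \eqref{eq:absorb} and \eqref{eq:Theta}:
\begin{equation}\label{eq:Eq}
\|E\|_q\le\frac Cm+C\Theta^{1/(2\alpha)}\eps\le C\Big(\eps+\frac1m\Big).
\end{equation}
By Markov's inequality, $E\le C(\eps+1/m)$ outside an event of probability $e^{-q}$. Condition on $\Pi(\Omega)=n$ and apply Proposition \ref{prop:labels}. The solution is unique because the graph is connected on $\cG$ and $\Gamma_n\neq\emptyset$.
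\end{proof}

\subsection{Proof of Theorem \ref{thm:uniform}}

Let $\rho$ be constant, and write $\bar\Lambda=\|\Lambda\|_q$ and $z=x-y$. We will show that
\begin{equation}\label{eq:goal}
\sup|\bar v-u|\le C\Theta^C\eps\bar\Lambda.
\end{equation}
Then \eqref{eq:close} and \eqref{eq:absorb} give $\|E\|_q\le C\Theta^C\eps$, and the theorem follows from Proposition \ref{prop:labels} as before. The proof of \eqref{eq:goal} has four steps.

\medskip
1. \emph{Correctors.} Place $\Omega$ in a large cubic torus $\T$, and extend $\Pi$ to a Poisson process of intensity $n\rho$ on $\T$. Define cells, an event $\cG_\T$ and a modified measure $\nu_\T$ on $\T$ as before. Let $\phi:\T\to\R^d$ be the function with $\int\phi\,dx=0$ for which $\psi(x)=x+\phi(x)$ solves $L_{\nu_\T}\psi=0$ on the periodic lift. It exists because the graph is connected and $L_{\nu_\T}x$ has $\nu_\T$-mean zero. Each component of $\psi$ has at most the energy of the corresponding coordinate. So Lemma \ref{lem:interp}(c) gives $\int_\T(D\psi)^2dx\le C$, and hence $\sup|\phi|\le C\sqrt n$.

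The estimates for $v$ hold for $\psi$, with $F=\emptyset$ and with $\sup|\phi|$ in place of $E$. The proofs need three changes. Corollary \ref{cor:holder} is proved on the lift, where all large radii are allowed. Lemma \ref{lem:interp}(d) is used for functions with $\int Ih\,dx=0$. In Lemma \ref{lem:fluct} we use the source $p_{\nu_\T}(x,\cdot)-p_{\nu_\T}(x',\cdot)$ to bound $\xi(x)-\xi(x')$, and then average over $x'$.

On $\cG_\T$ no modification takes place, and this event is invariant under the isometries of $\T$. So $\E[\phi(x)\one_{\cG_\T}]$ does not depend on $x$. It has integral zero, and thus $\E\phi(x)=O(n^{-5})$. Now \eqref{eq:close} and \eqref{eq:absorb} give $\|\sup D\psi\|_q\le C\Theta^C$. Put $w^{xy}=v^{xy}-\bar v$. By Lemmas \ref{lem:sens} and \ref{lem:fluct}, at every point we have
\begin{equation}\label{eq:small}
\|w^{xy}\|_2+\sqrt m\,|\E w^{xy}|\le\frac{C\lambda\eps\bar\Lambda}{\sqrt m},\qquad\|\phi^{xy}\|_2+\sqrt m\,|\E\phi^{xy}|\le\frac{C\Theta^C\lambda\eps}{\sqrt m}.
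\end{equation}

The vector $t(z)=\E[\df\phi^{xy}\one_{\cG_\T^{xy}}]$ depends only on $z$ and is equivariant under the symmetries of the cube. In particular it is odd. It differs from $\E\,\df\phi^{xy}$ by $O(n^{-5})$. Lemma \ref{lem:sens} gives $|t(z)|\le C\eps m^{-1}(1+\E D\psi(x))$, and averaging over $x$ gives $|t(z)|\le C\eps/m$. By the symmetry there is a scalar $b$ with
\begin{equation}\label{eq:b}
\int\eta_\eps(z)\,(t(z)-bz)\otimes z\,dz=0,\qquad|b|\le C/m\le\tfrac12.
\end{equation}

2. \emph{An identity for $\ee$.} Let $W$ be a Lipschitz vector field supported in $\Omega'$, at distance at least $5\eps$ from $\partial\Omega'$, with $|W|\le Cn$. On $\cG\cap\cG_\T$ we have $\cE_{\Pi/n}(v,\phi\cdot W)=0$ and $\cE_{\Pi/n}(\psi_j,vW_j)=0$ for each $j$. The product rule $\df(hh')=\df h\av{h'}+\av h\df h'$ gives
\[
\df v\,\df(\phi\cdot W)-\df\psi\cdot\df(vW)=-\df v\;z\cdot\av W+\big(\df v\av\phi-\av v\df\psi\big)\cdot\df W.
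\]
Sum over the edges and apply the Mecke formula, as in \eqref{eq:mean}:
\[
\int(\df\bar v+\ee)\,z\cdot\av W\,d\omega=\int\E\big[\df v^{xy}\av{\phi^{xy}}-\av{v^{xy}}\df\psi^{xy}\big]\cdot\df W\,d\omega+O(n^{-4}).
\]
Substitute $v^{xy}=\bar v+w^{xy}$ and $\df\psi^{xy}=z+\df\phi^{xy}$. By \eqref{eq:small} and $|\df\bar v|\le\eps\bar\Lambda$, the expectation equals
\[
-\av{\bar v}(z+t(z))+O(\eps\kappa),\qquad\text{where }\ \kappa=\frac{\Theta^C\lambda^2\eps\bar\Lambda}m.
\]
Since $z+t(z)$ is odd and $\rho$ is constant, $\int(z+t)\cdot\df(\bar vW)\,d\omega=0$. Also $\int|\df W|\,d\omega\le C\eps^{-1}\|\nabla W\|_{L^1}$. Using the product rule again, we find
\[
\int\ee\,z\cdot\av W\,d\omega=\int\df\bar v\;t\cdot\av W\,d\omega+O\big(\kappa\|\nabla W\|_{L^1}+n^{-4}\big).
\]

Next we replace $t$ by $bz$. The kernel $s(z)=\eta_\eps(z)(t(z)-bz)$ has vanishing zeroth and first moments, and $\int|s|\le C\eps/m$. The cost of the replacement is a constant multiple of $\eps^{-2}\int s(z)\cdot\Phi_{\bar v}(z)\,dz$, where $\Phi_h(z)=\int W(y+z)h(y)\,dy$. Split $\bar v=I\bar v+(\bar v-I\bar v)$, with $I$ defined by $\mu$. For the first part $|\nabla^2\Phi|\le C\bar\Lambda\|\nabla W\|_{L^1}$, and for the second $|\nabla\Phi|\le C\eps\bar\Lambda\|\nabla W\|_{L^1}$. Taylor's formula bounds the cost by $C\eps\bar\Lambda m^{-1}\|\nabla W\|_{L^1}$. Hence
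\begin{equation}\label{eq:comm}
\int(\ee-b\,\df\bar v)\,z\cdot\av W\,d\omega=O\big(\kappa\|\nabla W\|_{L^1}+n^{-4}\big).
\end{equation}

3. \emph{Choice of test function.} Let $R\ge20$, and let $x_0\in\Omega'$ have distance at least $R\eps$ from $\partial\Omega'$. Let $f$ be a standard mollifier supported in $B(x_0,\eps)$. Let $G$ solve $-\Delta G=f$ in $\Omega'$, with $G=0$ on $\Sigma$ and $\partial_\nn G=0$ on the rest of the boundary. The Green function of this mixed problem is $O(|x-y|^{2-d})$ for $d\ge3$, and is bounded in BMO for $d=2$ \cite{TOB,TKB}. Local Schauder estimates then give
\[
|\nabla^jG(y)|\le C\varrho(y)^{2-d-j}\quad(j=1,2),\qquad\varrho(y)=|y-x_0|+\eps.
\]
Since $G\ge0$, we also have $\int_\Sigma|\partial_\nn G|=1$.

Put $\varphi=\zeta_0G$ and $W=\zeta_1\nabla G$, extended by zero. Here $\zeta_0$ is a cutoff that rises from $0$ to $1$ between distances $4\eps$ and $5\eps$ from $S$, and $\zeta_1$ does so between distances $5\eps$ and $6\eps$ from $\partial\Omega'$. Let $N=\{\dist(\cdot,\partial\Omega')<10\eps\}$. For $|z|<2\eps$,
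\[
|\nabla W(x)|+\eps^{-2}|\df\varphi-z\cdot\av W|\le C\varrho(x)^{-d}+C\eps^{-1}\varrho(x)^{1-d}\one_N(x).
\]
The right side has integral at most $C\log n$. Since $|\ee-b\,\df\bar v|\le C\eps\bar\Lambda/m$, we may replace $z\cdot\av W$ by $\df\varphi$ in \eqref{eq:comm}. Combined with \eqref{eq:mean}, this gives
\[
(1+b)\,|\cE_\mu(\bar v,\varphi)|\le C\kappa\log n\le C\Theta^C\eps\bar\Lambda.
\]
As $\|\nabla\varphi\|_{L^1}\le C$, Lemma \ref{lem:cons} shows that $w=\bar v-u$ satisfies
\begin{equation}\label{eq:tested}
\Big|\int w\,L_\mu\varphi\,d\mu\Big|\le C\Theta^C\eps\bar\Lambda.
\end{equation}

4. \emph{Conclusion.} We split the integral in \eqref{eq:tested} into three regions. Outside $N$, Green's formula on spheres shows that $L_\mu\varphi$ is the convolution of $f$ with a nonnegative kernel supported in the ball of radius $2\eps$, and that its $\mu$-integral is $\frac12\sigma_\eta\rho^2$. This region contributes $\frac12\sigma_\eta\rho^2w(x_0)+O(\eps\bar\Lambda)$.

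On the part of $N$ near the Neumann boundary, $|L_\mu\varphi|\le C\varrho^{-d}$, as in the proof of Lemma \ref{lem:cons}. Since $\int_N\varrho^{-d}\le C/R$, this region contributes $O(R^{-1}\sup|w|)$.

On the part of $N$ near $\Sigma$, we have $|L_\mu\varphi(y)|\le C\eps^{-1}|\partial_\nn G(y^*)|+C\varrho(y)^{-d}$, where $y^*$ is the nearest point of $\Sigma$. This bound has integral at most $C$. Also $|w|\le C\eps\bar\Lambda$ there, because $w=0$ on $F$. This region contributes $O(\eps\bar\Lambda)$.

Every point of $\Omega'$ is within $CR\eps$ of an admissible $x_0$. We conclude that
\[
\sup|w|\le C(\Theta^C+R)\eps\bar\Lambda+CR^{-1}\sup|w|.
\]
Fixing $R$ large proves \eqref{eq:goal}.\qed

\section{The Lower Bounds}\label{sec:lower}

\subsection{Weak consistency}

For small $\theta>0$, take a Voronoi partition of $\Omega$ into sets $Q'$ of diameter at most $\theta\eps$ and volume at least $c(\theta\eps)^d$. Call $\nu$ \emph{$\theta$-fine} if $|\nu(Q')-\mu(Q')|\le\theta\mu(Q')$ for all $Q'$. Both $\mu_n$ and $\Pi/n$ are $\theta$-fine with probability at least $1-C\theta^{-d}n\exp(-c\theta^{d+2}m)$. If $A$ was chosen large, a $\theta$-fine sample satisfies $\cG$, even after two points are added.

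\begin{lemma}\label{lem:fine}
Let $\nu$ be $\theta$-fine, let $\varphi$ be Lipschitz, and let $N$ be the $10\eps$-neighborhood of its support. Then $|L_\nu\varphi-L_\mu\varphi|\le C\theta\eps^{-1}\Lip\varphi$, and for every $h$,
\[
\Big|\cE_\nu(\varphi,h)-\cE_\mu(\varphi,Ih)-\int(h-Ih)L_\mu\varphi\,d\nu\Big|\le C\theta\Lip\varphi\int_N|\nabla_\nu h|\,d\nu.
\]
\end{lemma}

\begin{proof}
Since $\eta$ is monotone, $\sum_{Q'}\mu(Q')\osc_{Q'}\eta_\eps(x-\cdot)\le C\theta$. Hence, if $|f|+\eps\Lip f\le M$ on $B(x,3\eps)$, then $|\int\eta_\eps(x-\cdot)f\,d(\nu-\mu)|\le C\theta M$. Taking $f=\df\varphi$ gives the first claim. For the second, write
\[
\cE_\nu(\varphi,h)=\cE_\nu(\varphi,Ih)+\int(h-Ih)L_\nu\varphi\,d\nu.
\]
In the integral use the first claim and Lemma \ref{lem:interp}(a). In $\cE_\nu(\varphi,Ih)$ replace $\nu$ by $\mu$ in one variable at a time, taking $f=\df\varphi\,\df Ih$, and bound $\nabla Ih$ by Lemma \ref{lem:interp}(a).
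\end{proof}

\subsection{The error due to the labels}

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
We work on the event that $\nu=\mu_n$ is $\theta$-fine, for a small constant $\theta$. Let $j=\partial_\nn u-\partial_\nn g$ in Model 1 and $j=\partial_\nn u$ in Model 2, with $\nn$ pointing into $\Omega'$. In both cases there is $x_0\in\Sigma$ with $j(x_0)\neq0$.

1. We first show that
\begin{equation}\label{eq:lowell}
E_n\ge c\ell-C\eps.
\end{equation}
Let $r=\min(\ell,r_1)$, where $r_1$ is a small constant. We may assume $r\ge20\eps$. Let $\varphi=\zeta((\cdot-x_0)/r)$, where $\zeta\ge0$ is a fixed smooth bump supported in the unit ball with $\zeta(0)>0$. The $2\eps$-layer around $\Sigma$ has volume $O(\eps r^{d-1})$ in $B_{2r}$. Taylor expansion outside this layer and integration by parts give
\[
\cE_\mu(\varphi,u)=\frac{\sigma_\eta}2\int_\Omega\rho^2\nabla u\cdot\nabla\varphi\,dx+O(\eps r^{d-2})=-\frac{\sigma_\eta}2\int_\Sigma\rho^2j\varphi+O(r^d+\eps r^{d-2}).
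\]
So $|\cE_\mu(\varphi,u)|\ge cr^{d-1}-C\eps r^{d-2}$ if $r_1$ is small.

The function $L_\mu\varphi$ is supported in $B_{2r}$. It is $O(r^{-2})$, except within $2\eps$ of $\partial\Omega$, where it is $O((\eps r)^{-1})$. Thus $\int|L_\mu\varphi|\,d(\mu+\nu)\le Cr^{d-2}$. Also $|Iu_n-u|+|Iu_n-u_n|\le C(E_n+\eps)$. Lemma \ref{lem:fine} with $h=u_n$ and Lemma \ref{lem:moser}(b) therefore give
\[
|\cE_\nu(\varphi,u_n)-\cE_\mu(\varphi,u)|\le Cr^{d-2}(E_n+\eps+\theta r).
\]

On the other hand, $L_\nu u_n$ vanishes off $\Gamma_n$ and is at most $C(E_n+\eps)\eps^{-2}$ in absolute value. Since $r\le\ell$, we have $\nu(\Gamma_n\cap B_r)\le C\eps^2r^{d-2}$ outside an event of probability $e^{-m}$. Hence $|\cE_\nu(\varphi,u_n)|\le Cr^{d-2}(E_n+\eps)$. The three estimates give $cr\le C(E_n+\eps+\theta r)$, and \eqref{eq:lowell} follows for small $\theta$.

2. By \eqref{eq:lowell} we are done unless $\ell\le C\eps$. In that case it suffices to prove $\max_{\Omega_n}|u_n-u|\ge c\eps$.

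In Model 1, on $B(x_0,3\eps)$ the function $u$ is within $O(\eps^2)$ of an affine function plus $j(x_0)((y-x_0)\cdot\nn)_+$. So $|L_\mu u|\ge c/\eps$ on $B(x_0,c\eps)$. For small $\theta$ this ball contains a sample point $x\in\Omega'$, which is unlabeled. By Lemma \ref{lem:fine}, $|L_\nu(u_n-u)(x)|=|L_\nu u(x)|\ge c/\eps$, and the bound follows.

In Model 2, $\ell\le C\eps$ forces $\beta\ge c$ and $\delta\ge c\eps$. Choose $y_0\in\Sigma$ at which $\partial_\nn u\ne\partial_\nn g$. With probability at least $1-e^{-cm}$ there is a labeled point within $2\eps$ of $y_0$ whose distance from $\partial\Omega$ is at least $\delta/2$. At that point $|u_n-u|=|g-u|\ge c\eps$.
\end{proof}

\subsection{The bias due to finite degree}

Define $\mathcal Ah(t)=\int_{\R^d}\eta(t-s)(h(t)-h(s))\,ds$. Its symbol $\hat\eta(0)-\hat\eta(\xi)$ is comparable to $\min(|\xi|^2,1)$. The transform $\widehat{t\eta}$ lies in $L^2$ and is $O(|\xi|)$ at the origin. So $\hat\chi=\widehat{t\eta}/(\hat\eta(0)-\hat\eta)\in L^1+L^2$ defines an odd vector field $\chi$, with a representative satisfying $\mathcal A\chi(t)=t\eta(t)$ everywhere. It has finite energy $\iint\eta(t-s)|\chi(t)-\chi(s)|^2$, and
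\[
\int\eta(t)\,t\otimes\chi(t)\,dt=c_\eta\,\mathrm{Id},\qquad c_\eta=\frac1{(2\pi)^d}\int\frac{|\widehat{t_1\eta}(\xi)|^2}{\hat\eta(0)-\hat\eta(\xi)}\,d\xi\in(0,\infty).
\]
A locally bounded solution of $\mathcal Ah=0$ with finite energy is constant. Indeed, it is continuous, and for almost every small $a$ the function $h(\cdot+a)-h$ lies in $L^2$ and is annihilated by $\mathcal A$.

We return to the Poisson model of Section \ref{sec:fluct}. The next result identifies the correction to the conductivity that was described in the introduction.

\begin{proposition}\label{prop:bias}
Let $\varphi\in C_c^\infty(\Omega')$. As $\eps\to0$ and $m/\log n\to\infty$,
\[
m\,\cE_\mu(\bar v,\varphi)\longrightarrow c_\eta\int\rho\,\nabla u\cdot\nabla\varphi\,dx=c_\eta\int\varphi\,\nabla\rho\cdot\nabla u\,dx.
\]
\end{proposition}

\begin{proof}
The last equality holds because \eqref{eq:pde} gives $\Div(\rho\nabla u)=-\nabla\rho\cdot\nabla u$. Write $x=y+\eps z$ and $Y=\frac m\eps\df(v^{xy}-v)$. By \eqref{eq:mean},
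\[
m\,\cE_\mu(\bar v,\varphi)=-\frac12\iint\eta(z)\,\E Y\,\frac{\varphi(y+\eps z)-\varphi(y)}\eps\,\rho(y)\rho(y+\eps z)\,dz\,dy+o(1).
\]
By Lemma \ref{lem:sens} and \eqref{eq:morrey}, $Y$ is bounded in $L^2(\P\times dy\times dz)$. So it suffices to prove that, along a subsequence of any given sequence and for almost every $y\in\Omega'$ and $|z|<2$,
\begin{equation}\label{eq:Y}
Y\to-\frac2{\rho(y)}\nabla u(y)\cdot\chi(z)\quad\text{in probability.}
\end{equation}

Let $\theta\to0$ so slowly that $\Pi/n$ is $\theta$-fine with probability tending to one. On this event put $h=v-u$. Lemmas \ref{lem:fine} and \ref{lem:cons} give
\[
\cE_\nu(h)=-\cE_\nu(u,h)\le C(\theta+\eps)\cE_\nu(h)^{1/2},\qquad|L_\nu h|\le C(1+\theta/\eps)\ \text{ in }U.
\]
By Lemma \ref{lem:interp}(c), $\int(Dh)^2dx\le C(\theta+\eps)^2$. Along a subsequence, $Dh(y)\to0$ in probability for almost every $y$. It is therefore enough to prove \eqref{eq:Y} for fixed $y,z$ and a deterministic sequence of $\theta$-fine configurations with $Dh(y)\to0$.

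Put $p=\nabla u(y)$ and $\xi=v^{xy}-v$, and rescale:
\[
\Xi(t)=\frac m\eps\big(\xi(y+\eps t)-\xi(y)\big),\qquad\tilde\nu=\eps^{-d}\nu^{xy}(y+\eps\,\cdot).
\]
Then $Y=\Xi(z)-\Xi(0)$, and $\tilde\nu$ converges vaguely to $\rho(y)\,dt$. By Lemma \ref{lem:sens}, $\Xi$ is locally bounded and $\iint\eta(t-s)(\Xi(t)-\Xi(s))^2d\tilde\nu\,d\tilde\nu\le C$. Since $Dh(y)\to0$, the equation for $\xi$ becomes
\begin{equation}\label{eq:blow}
\int\eta(t-s)(\Xi(t)-\Xi(s))\,d\tilde\nu(s)=-\eta(t)\,p\cdot t-\eta(t-z)\,p\cdot(t-z)+o(1),
\end{equation}
locally uniformly in $t$.

Monotonicity of $\eta$ and fineness give $\int|\eta(t-s)-\eta(t'-s)|\,d\tilde\nu(s)\le C(|t-t'|+\theta+1/m)$. By the Arzel\`a--Ascoli argument, along a further subsequence $\int\eta(t-s)\Xi(s)\,d\tilde\nu(s)$ converges locally uniformly to a continuous function. Solving \eqref{eq:blow} for $\Xi(t)$, we see that $\Xi$ converges locally uniformly to a function $\Xi_\infty$ that is continuous almost everywhere. This allows us to pass to the limit in \eqref{eq:blow} and in the energy bound. By the uniqueness noted before the proposition,
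\[
\Xi_\infty(t)=-\rho(y)^{-1}p\cdot\big(\chi(t)+\chi(t-z)\big)+\text{const}.
\]
Since $\chi$ is odd, $\Xi_\infty(z)-\Xi_\infty(0)=-2\rho(y)^{-1}p\cdot\chi(z)$. This proves \eqref{eq:Y}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
Choose $\varphi\in C_c^\infty(\Omega')$ with $\int\varphi\,\nabla\rho\cdot\nabla u\neq0$. For large $K$, Proposition \ref{prop:bias} and Lemma \ref{lem:cons} give $|\cE_\mu(\bar v-u,\varphi)|\ge c/m-C\eps$. Since $|L_\mu\varphi|\le C$, there is a deterministic point $x$ with $|\bar v(x)-u(x)|\ge c/m-C\eps$.

By Lemma \ref{lem:fluct}, \eqref{eq:absorb}, \eqref{eq:Eq} and \eqref{eq:Theta}, for every $\tau\in(0,1)$ we have
\[
\|v(x)-\bar v(x)\|_q\le C\sqrt\Theta\,\eps\|\Lambda\|_q\le\frac\tau m+C_\tau(\eps+m^{-2}).
\]
Take $\tau$ small and then $K$ large. Outside an event of probability $e^{-q}$ we get $E\ge c/m-C\eps$. Now condition on $\Pi(\Omega)=n$. On $\cG$, \eqref{eq:maxp} gives $E\le2E_n$, so $\max_{\Omega_n}|u_n-u|\ge c/m-C\eps$. Together with part (i) and $\ell\ge\eps$, this proves (ii).
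\end{proof}

\section{Conclusions}\label{sec:conc}

For data satisfying the nondegeneracy conditions of Theorem \ref{thm:lower}, and for $n\eps^d\ge K\log n$, the uniform error in both models has order
\begin{enumerate}
\item $\ell+(n\eps^d)^{-1}$, if $\nabla\rho\cdot\nabla u\not\equiv0$ in $\Omega'$;
\item $\ell$, if $\rho$ is constant and either $d\ge3$ or $n\eps^2\ge\log^2n$.
\end{enumerate}
Two cases are not settled. For constant $\rho$ in the plane with $n\eps^2\ll\log^2n$, our bounds match when $\ell\ge\eps\log^Cn$, and otherwise may differ by a power of $\log n$. We expect an additional term $n^{-1/2}\log n$ there, coming from the maximum of a logarithmically correlated field, but we have not proved this. For nonconstant $\rho$ with $\nabla\rho\cdot\nabla u\equiv0$, the first-order bias vanishes, and we do not determine the order of the error when $n\eps^d\ell\to0$.

\appendix
\section{Concentration Inequalities}\label{sec:app}

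Let $\Pi$ be a Poisson process with finite, atomless intensity measure $\pi$. The Mecke formula \cite[Theorem 4.4]{LP} states that, whenever either side converges absolutely,
\begin{equation}\label{eq:mecke}
\E\sum_{x\ne y\in\Pi}f(x,y,\Pi)=\iint\E f(x,y,\Pi+\delta_x+\delta_y)\,d\pi(x)\,d\pi(y).
\end{equation}
For a bounded measurable functional $Z=Z(\Pi)$ put
\[
V=\int\big(Z(\Pi+\delta_z)-Z(\Pi)\big)^2d\pi(z)+\sum_{z\in\Pi}\big(Z(\Pi)-Z(\Pi-\delta_z)\big)^2.
\]
Adamczak, Polaczyk and Strzelecki \cite[Section 4.7]{APS} proved that, with a universal constant $C$,
\begin{equation}\label{eq:APS}
\|Z-\E Z\|_p\le C\sqrt p\,\|\sqrt V\|_p\qquad\text{for all }p\ge2.
\end{equation}

\end{document}
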